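\documentclass[11pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\sF}{\sigma\mathcal F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cont}{\mathfrak c}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\BM}{\operatorname{BM}}
\newcommand{\cov}{\operatorname{cov}_\sigma}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\emb}[1]{{#1}^{\hookleftarrow}}
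\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\pre}{\preccurlyeq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Determinacy and universality numbers\\ for classes of finitely generated structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a class of finitely generated structures with countably many isomorphism types has the weak amalgamation property if and only if all of its Banach--Mazur games are determined. When this property fails, the first player defeats every family of fewer than $\nonM$ target structures, and this bound is optimal for every such class. We also prove that the universality numbers of classes with countably many isomorphism types are exactly the cardinalities of nonempty coanalytic sets. Hence a value strictly between $\aleph_0$ and the continuum occurs if and only if the Continuum Hypothesis fails and $\omega_1^{L[a]}=\omega_1$ for some real $a$. This answers a question of Krawczyk and Kubi\'s.
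\end{abstract}

\section{Introduction}

A class of finitely generated structures gives rise to a class of countable ones, obtained as unions of chains. There are two natural ways of measuring how diverse these unions are. One may ask how many structures are needed to accommodate all of them. One may also let two players build the chain in turns, and ask how many structures are needed to accommodate the outcome when one of the players does his best. For a Fra\"iss\'e class a single structure suffices in both cases. In this note we determine what can happen in general.

Let $\F$ be a class of finitely generated structures of a countable signature, closed under isomorphisms, and let $\sF$ consist of the unions of countable chains in $\F$. In the game $\BM(\F,\A)$ the players \emph{Eve} and \emph{Odd} take turns, Eve moving first, to produce a chain $A_0\le A_1\le\cdots$ in $\F$. Odd wins if the union is isomorphic to a member of $\A$; otherwise Eve wins. For $\U\subseteq\sF$ we write $\emb\U$ for the class of structures that embed into a member of $\U$. The family $\U$ is \emph{universal} if $\sF\subseteq\emb\U$. The least size of a universal family is the \emph{universality number} $\cov(\F)$.

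Our starting point is the main theorem of Krawczyk and Kubi\'s \cite[Corollary~7.1]{KK}, which concerns classes with the joint embedding property and countably many isomorphism types. It says that if Odd wins $\BM(\F,\emb\U)$ for some $\U$ of size less than $\cont=2^{\aleph_0}$, then $\F$ has the weak amalgamation property, and that without this property Eve wins whenever $\U$ consists of \emph{one} structure. In particular, $\cov(\F)<\cont$ implies weak amalgamation. They ask \cite[Question~7.3]{KK} whether a hereditary class of this kind can consistently satisfy $\aleph_0<\cov(\F)<\cont$.

We sharpen both halves of this theorem, assuming only that $\F$ has countably many isomorphism types. Let $\nonM$ be the least size of a nonmeager set of reals, so $\aleph_1\le\nonM\le\cont$. If weak amalgamation fails, then Eve wins $\BM(\F,\emb\U)$ whenever $|\U|<\nonM$, and there is always a family of size $\nonM$ for which neither player wins (Theorems~\ref{ThmEve} and~\ref{ThmUndet}). Thus weak amalgamation is equivalent to the determinacy of all games played with $\F$.

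As for universality, we prove that if a real $a$ codes $\F$, then
$$\cov(\F)\le|\omega_1^{L[a]}|\qquad\text{or}\qquad\cov(\F)=\cont$$
(Theorem~\ref{ThmDich}). The bound is attained for every $a$. In fact, the cardinality of every nonempty coanalytic set is the universality number of a hereditary class of finite structures with the joint embedding property (Theorem~\ref{ThmCoan}). So the answer to the question above is positive, the only possible intermediate value is $\aleph_1$, and we can say exactly in which universes of set theory it occurs (Corollary~\ref{CorQuestion}).

\paragraph{Generic and universal structures.}
Weak amalgamation goes back to Ivanov \cite{Iv} and to Kechris and Rosendal \cite{KR}. The topological approach to generic structures can be found in Pouzet and Roux \cite{PR} and in Kruckman \cite{Kru}. Kubi\'s \cite{Kub} extended the results of \cite{KK} to categories, proving determinacy when the goal is a single isomorphism type. Panagiotopoulos and Tent \cite{PT} proved that, in approximable classes, the existence of a universal structure implies the existence of a generic one.

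For the age of a structure in a finite relational signature, compactness reduces universality to counting maximal existential types, and the universality number is $1$ or $\cont$; see Cherlin, Shelah and Shi \cite{CSS} and the argument in \cite[Section~8]{LPSW}. In our setting there is no compactness. We use instead a version of Shelah's Galois types, and Section~\ref{SecTypes} adapts the usual construction of homogeneous models to them. Shelah \cite{Sh} counts such types by means of Burgess's theorem on analytic equivalence relations, which gives the bound $\aleph_1$. That theorem cannot give $|\omega_1^{L[a]}|$, since ZFC proves that some analytic equivalence relations have $\aleph_1$ classes without having perfectly many. Our proof uses the established method of pinned names (see \cite{LZ}, and \cite{KMS} for an application to ages). The additional ingredient is that a pinned type is represented by a countable structure of the ground model (Claim~\ref{ClReflect}). Finally, our examples are akin to Mummert's result \cite{Mum} that the perfect set property for closed sets in spaces of maximal filters is equivalent to the countability of all $\omega_1^{L[a]}$.

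\section{The setup}

Structures are nonempty and countable, and $A\le B$ means that $A$ is a substructure of $B$. The class $\F$ is nonempty; it need not be hereditary. A structure belongs to $\sF$ if and only if each of its finite subsets lies in a substructure from $\F$. Hence $\sF$ is closed under unions of countable chains. As in \cite{KK}, JEP stands for the joint embedding property and CMT for having countably many isomorphism types.

The class $\F$ has the \emph{weak amalgamation property} (WAP) if every $A\in\F$ has an extension $A'\in\F$ with the following property: any two extensions of $A'$ in $\F$ can be embedded into a member of $\F$ by maps that agree on $A$. If $A'$ can always be chosen so that the maps can be made to agree on $A'$, then $\F$ has the \emph{cofinal amalgamation property} (CAP). We shall use two results of \cite{KK}, namely Theorems~3.3 and~5.1 taken together, and Theorem~6.2 with the remark following it.

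\begin{theorem}[Krawczyk and Kubi\'s]\label{ThmKK}\leavevmode
\begin{enumerate}[label={\rm(\arabic*)},itemsep=0pt]
\item If $\F$ has JEP, WAP and CMT, then Odd has a winning strategy in $\BM(\F,\{G\})$ for some $G\in\sF$.
\item If Odd has a winning strategy in $\BM(\F,\emb\U)$ for some $\U\subseteq\sF$ with $|\U|<\cont$, then $\F$ has the WAP.
\end{enumerate}
\end{theorem}

A \emph{pointed structure} of \emph{length} $n\ge0$ is a pair $(M,\bar a)$ with $M\in\sF$ and $\bar a\in M^n$. We write $(M,\bar a)\pre(N,\bar b)$, and call the second pair an \emph{extension} of the first, if some embedding of $M$ into $N$ sends $\bar a$ to $\bar b$. Pointed structures $p,q$ are \emph{compatible}, written $p\parallel q$, if they have a common extension. Otherwise we write $p\perp q$. An \emph{antichain} is a set of pairwise incompatible pointed structures. The following facts are immediate.
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
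\item\label{Pchain} Every sequence $p_0\pre p_1\pre\cdots$ has a common extension.
\item\label{Pcount} For each $U\in\sF$, only countably many members of a given antichain have an extension of the form $(U,\bar u)$.
\item\label{Pfin} If $A,B\in\F$ and $(A,\bar a)\parallel(B,\bar b)$, then there is a common extension $(C,\bar c)$ with $C\in\F$.
\end{enumerate}

\section{Determinacy vs.\ weak amalgamation}\label{SecGames}

In the next three statements we assume that $\F$ has CMT and fails the WAP. Fix $A\in\F$ witnessing the failure and a tuple $\bar a$ generating $A$. Let $P$ be the set of extensions $(B,\bar b)$ of $(A,\bar a)$ with $B\in\F$, taken up to isomorphism. Then $P$ is countable, and every member of $P$ has two incompatible extensions in $P$. The lemma below is the familiar fact that every countable atomless forcing is Cohen forcing.

\begin{lemma}\label{LmCohen}
There is a family $\{p_s\}_{s\in\omega^{<\omega}}$, cofinal in $P$, such that $p_s\pre p_t$ whenever $s\subseteq t$, and $p_s\perp p_t$ whenever $s,t$ are incomparable.
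\end{lemma}

\begin{proof}
Enumerate $P=\{r_n\}_{n\in\omega}$ and put $p_\emptyset=(A,\bar a)$. The set $D_n=\{q\in P: r_n\pre q\text{ or }r_n\perp q\}$ is cofinal in $P$. Given $p_s$ with $|s|=n$, there is an infinite antichain of extensions of $p_s$ in $D_n$. Enlarge it to a maximal such antichain $\{p_{s\cat i}\}_{i\in\omega}$. By induction and \ref{Pfin}, each level of the resulting tree is a maximal antichain in $P$. So some member of level $n+1$ is compatible with $r_n$, and being in $D_n$, it extends $r_n$.
\end{proof}

\begin{theorem}\label{ThmEve}
Assume $\F$ has CMT and fails the WAP. If $\U\subseteq\sF$ and $|\U|<\nonM$, then Eve has a winning strategy in $\BM(\F,\emb\U)$.
\end{theorem}

\begin{proof}
Let $Z$ be the set of all $x\in\omega^\omega$ for which there are $U\in\U$ and a tuple $\bar u$ in $U$ with $p_{x\rest k}\pre(U,\bar u)$ for every $k$. Each pair $(U,\bar u)$ contributes at most one $x$. Hence $|Z|<\nonM$, and $Z=\bigcup_n Z_n$ with each $Z_n$ nowhere dense.

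Eve opens with $A$. Suppose Odd's $n$th move is $B$. Eve picks $s$ with $(B,\bar a)\pre p_s$, and then $s_n\supseteq s$ of length at least $n$ such that no member of $Z_n$ extends $s_n$. She plays $B'\ge B$ with $(B',\bar a)$ isomorphic to $p_{s_n}$.

The $p_{s_n}$ are pairwise compatible, so the $s_n$ are pairwise comparable. Their union is some $x\in\omega^\omega\setminus Z$. The union $M$ of the play satisfies $p_{x\rest k}\pre(M,\bar a)$ for all $k$. An embedding of $M$ into a member of $\U$ would therefore show that $x\in Z$.
\end{proof}

Recall that a set is \emph{nowhere meager} if it is nonmeager in every nonempty open set. We need a theorem of Banakh and Zdomskyy \cite[Proposition~9]{BZ}: \emph{for every meager $E\subseteq\omega^\omega\times\omega^\omega$ there are nowhere meager sets $Z,Y\subseteq\omega^\omega$ with $(Z\times Y)\cap E=\emptyset$.}

\begin{theorem}\label{ThmUndet}
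Assume $\F$ has CMT and fails the WAP. There is $\U\subseteq\sF$ of size $\nonM$ such that neither player has a winning strategy in $\BM(\F,\A)$ whenever $\U\subseteq\A\subseteq\emb\U$.
\end{theorem}

\begin{proof}
By CMT we can choose $B_t\in\F$, for nonempty $t\in\omega^{<\omega}$, as follows. The $B_{\langle i\rangle}$ represent all isomorphism types in $\F$, with $B_{\langle0\rangle}=A$. The $B_{t\cat i}$ are extensions of $B_t$ representing all of its extensions in $\F$, up to isomorphism over $B_t$. For $y\in\omega^\omega$ let $B_y=\bigcup_{n>0}B_{y\rest n}$.

Let $\mathcal B$ be a class closed under isomorphisms and let $W=\{y:B_y\in\mathcal B\}$. Consider the classical Banach--Mazur game on $\omega^\omega$ with payoff set $W$ for the second player, in which the moves are nonempty sequences $t_0\subsetneq t_1\subsetneq\cdots$. A winning strategy in $\BM(\F,\mathcal B)$ gives a winning strategy for the same player in this game. Indeed, the player maintains an auxiliary play $A_0\le A_1\le\cdots$ following the given strategy, together with an increasing chain of isomorphisms $B_{t_n}\to A_n$; the choice of the $B_t$ allows every move to be copied in either direction. By the Banach--Mazur theorem \cite[8.33]{Kec} we obtain:
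\begin{itemize}
\item[$(*)$] If Odd wins $\BM(\F,\mathcal B)$, then $W$ is comeager. If Eve wins, then $W$ is meager in some nonempty open set.
\end{itemize}
Consequently, if $Y$ is nowhere meager and $\U_Y=\{B_y:y\in Y\}$, then Eve has no winning strategy in $\BM(\F,\U_Y)$. It suffices to find such a $Y$, of size at most $\nonM$, for which Odd has no winning strategy in $\BM(\F,\emb{\U_Y})$. Theorem~\ref{ThmEve} then gives $|\U_Y|=\nonM$.

Suppose first that $\nonM<\cont$. Placing a nonmeager set of size $\nonM$ in each basic open set gives a nowhere meager $Y$ of that size, and Theorem~\ref{ThmKK}(2) applies.

Now suppose that $\nonM=\cont$, and let
$$E=\{(z,y): z(0)=0\text{ and }B_z\text{ embeds into }B_y\}.$$
This is the union of the countably many sets
$$E_{s,\bar u}=\{(z,y): z(0)=0,\ s\subseteq y,\ (B_z,\bar a)\pre(B_y,\bar u)\},$$
where $\bar u$ is a tuple in $B_s$. We check that each of them is nowhere dense. Let $t'(0)=0$ and $s'\supseteq s$. Either $(B_{t'},\bar a)\perp(B_{s'},\bar u)$, or these two have a common extension in $P$, which in turn has two incompatible extensions in $P$. In both cases there are $t''\supseteq t'$ and $s''\supseteq s'$ with $(B_{t''},\bar a)\perp(B_{s''},\bar u)$. The basic open box given by $t''$ and $s''$ misses $E_{s,\bar u}$.

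Thus $E$ is meager. Take nowhere meager $Z,Y$ with $(Z\times Y)\cap E=\emptyset$. For the nonmeager set of those $z\in Z$ with $z(0)=0$, we have $B_z\notin\emb{\U_Y}$. By $(*)$, Odd has no winning strategy in $\BM(\F,\emb{\U_Y})$.
\end{proof}

\begin{corollary}\label{CorDet}
For a class $\F$ with CMT the following are equivalent.
\begin{enumerate}[label={\rm(\alph*)},itemsep=0pt]
\item $\F$ has the WAP.
\item $\BM(\F,\A)$ is determined for every class $\A$.
\item $\BM(\F,\emb\U)$ is determined for every $\U\subseteq\sF$ with $|\U|\le\nonM$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (b) implies (c), and (c) implies (a) by Theorem~\ref{ThmUndet}. Assume (a). Call $B\in\F$ a \emph{base} if any two of its extensions in $\F$ embed into a common member of $\F$. By the WAP, every member of $\F$ extends to a base. For a base $B$, the class $\F^B$ of those members of $\F$ into which $B$ embeds has JEP, WAP and CMT. Let $\Sigma_B$ be a winning strategy for Odd in some game $\BM(\F^B,\{G_B\})$, as in Theorem~\ref{ThmKK}(1). A player who has just played $B$ can treat the opponent's next move as an opening move and follow $\Sigma_B$, forcing the union to be isomorphic to $G_B$. So Odd wins if every $G_B$ is isomorphic to a member of $\A$, and Eve wins otherwise.
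\end{proof}

CMT cannot be dropped from these results.

\begin{example}
Let $S$ be a tree of height $\omega_1$ and size at most $\cont$ in which every node has two incomparable nodes above it. Choose unary predicates $P_n$, $n\in\omega$, separating the nodes, and unary functions $f_n$ such that $\{f_n(s):n\in\omega\}$ is the set $s{\downarrow}$ of nodes below or equal to $s$. Let $\F_S$ consist of the copies of the substructures $s{\downarrow}$. The only embeddings between these substructures are inclusions. So $\F_S$ fails the WAP, and a play amounts to an increasing sequence of nodes.

If $S=2^{<\omega_1}$, then every member of $\sigma\F_S$ embeds into a member of $\F_S$. Hence in $\BM(\F_S,\emb\U)$ either Odd wins every play, or Eve wins by her first move. So (c) of Corollary~\ref{CorDet} holds, while (a) fails.

Now let $S$ be a normal Suslin tree and $\U=\{s{\downarrow}:s\in S\}$. A classical argument shows that Eve has no winning strategy in $\BM(\F_S,\emb\U)$. Fix a strategy for her. At each position choose countably many moves of Odd to which her replies form a maximal antichain above the current node. The countably many positions reachable by these moves lie below some level $\delta<\omega_1$. Odd picks a node of level $\delta$ above Eve's opening move and keeps the play below it. After adding $\aleph_2$ random reals to $L$ there is a Suslin tree and $\nonM=\aleph_2$. There the conclusion of Theorem~\ref{ThmEve} fails for $\F_S$.
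\end{example}

\section{Types and universal families}\label{SecTypes}

In this section $\F$ is arbitrary. The idea is to apply weak amalgamation to $\sF$ itself.

\begin{definition}
A pointed structure is \emph{good} if any two of its extensions are compatible. A structure $M\in\sF$ is \emph{settled} if $(M,\bar a)$ is good for every finite tuple $\bar a$, including the empty one. A \emph{splitting tree} is a family $\{p_s\}_{s\in2^{<\omega}}$ of pointed structures such that $p_s\pre p_{s\cat i}$ and $p_{s\cat0}\perp p_{s\cat1}$ for all $s$ and $i$.
\end{definition}

Goodness passes to extensions, and it is preserved when the tuple is replaced by a tuple made of some of its entries. Moreover:
\begin{enumerate}[label=(P\arabic*),start=4]
\item\label{Ptrans} If $p$ is good, $q\parallel p$ and $r\parallel p$, then $q\parallel r$.
\end{enumerate}
So compatibility is an equivalence relation on good pointed structures. We call its classes \emph{types}. The type of a tuple $\bar a$ in a settled structure $M$ is the class of $(M,\bar a)$. It is preserved by embeddings into settled structures, and it determines the atomic formulas satisfied by $\bar a$, as well as the types of the initial segments of $\bar a$. For a type $e$ of length $0$, let $S_e$ be the set of all types whose restriction to the empty tuple is $e$.

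\begin{lemma}\label{LmSettled}
If there is a splitting tree, then there is an antichain of size $\cont$, and $\cov(\F)=\cont$. Otherwise every member of $\sF$ has a settled extension.
\end{lemma}

\begin{proof}
By \ref{Pchain}, the branches of a splitting tree give an antichain of size $\cont$. Then $\cov(\F)\ge\cont$ by \ref{Pcount}, while there are at most $\cont$ countable structures up to isomorphism.

If some $p$ has no good extension, then every extension of $p$ has two incompatible extensions, which yields a splitting tree. Otherwise, given $M\in\sF$, we can deal with its tuples one at a time and take the union, obtaining $M'\ge M$ such that $(M',\bar a)$ is good for every $\bar a$ from $M$. Repeating this $\omega$ times gives a settled extension.
\end{proof}

For a set $S$, let $\cf[S]^{\le\omega}$ be the least size of a family of countable subsets of $S$ such that every countable subset of $S$ is contained in one of them. This is $1$ if $S$ is countable and $\aleph_1$ if $|S|=\aleph_1$. The next formula should be compared with \cite[Proposition~7.4]{KK}, which treats classes with the amalgamation property.

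\begin{theorem}\label{ThmFormula}
If there is no splitting tree, then
$$\cov(\F)=\sum_e\cf[S_e]^{\le\omega},$$
where $e$ ranges over the types of length $0$. In particular, if $\lambda\in\{\aleph_0,\aleph_1\}$ and every antichain has size at most $\lambda$, then $\cov(\F)\le\lambda$.
\end{theorem}

\begin{proof}
For settled $M$, let $S(M)$ be the set of types of tuples in $M$. It is a countable subset of a single $S_e$. Call $M$ \emph{homogeneous} if it is settled and, whenever $\bar a,\bar b$ have the same type in $M$ and $c\in M$, there is $d\in M$ such that $\bar ac$ and $\bar bd$ have the same type.

Every settled $M$ has a homogeneous extension. Indeed, given $\bar a,\bar b,c$ as above, there are a settled $N\ge M$ and an embedding $f\colon M\to N$ with $f(\bar a)=\bar b$. Then $\bar ac$ and $\bar bf(c)$ have the same type in $N$. Unions of countable chains of settled structures are settled, so bookkeeping gives the required extension.

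Next, if $U$ is homogeneous, $M$ is settled and $S(M)\subseteq S(U)$, then $M$ embeds into $U$. To see this, enumerate $M=\{m_i\}_{i\in\omega}$ and suppose that $v_0,\dots,v_{k-1}\in U$ have the type of $m_0,\dots,m_{k-1}$. Some tuple $\bar ac$ in $U$ has the type of $m_0,\dots,m_k$. By homogeneity there is $v_k$ such that $v_0,\dots,v_k$ has this type too. The map $m_i\mapsto v_i$ is an embedding.

Now let $X\subseteq S_e$ be countable and nonempty, and choose representatives of its members. Their underlying structures, pointed with the empty tuple, all have type $e$. So we can embed them one after another into a chain of structures of type $e$. Extending the union, we get a homogeneous $U_X$ with $X\subseteq S(U_X)\subseteq S_e$.

If $X$ ranges over a cofinal family of countable subsets of $S_e$, for each $e$, then every settled structure embeds into some $U_X$. By Lemma~\ref{LmSettled} these structures form a universal family. Conversely, let $\U$ be universal. We may assume that its members are settled. Each $U_X$ embeds into some $U\in\U$, and then $X\subseteq S(U)\subseteq S_e$. So for each $e$ at least $\cf[S_e]^{\le\omega}$ members of $\U$ have type $e$. This proves the formula. The last statement follows because representatives of distinct types form an antichain.
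\end{proof}

By \cite[Corollary~6.4]{KK}, the existence of a universal structure implies that Odd wins a game with a single target. This becomes an equivalence if the players may use countable structures.

\begin{corollary}
For any class $\F$ the following are equivalent.
\begin{enumerate}[label={\rm(\alph*)},itemsep=0pt]
\item $\cov(\F)=1$.
\item $\sF$ has the JEP and every antichain is countable.
\item Odd has a winning strategy in $\BM(\sF,\{U\})$ for some $U\in\sF$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) implies (b) by \ref{Pcount}, and (c) implies (a) because Eve may open with any member of $\sF$. Assume (b). There is no splitting tree, there is just one type $e$ of length $0$, and $S_e$ is countable. By the previous proof there is a homogeneous $U$ with $S(U)=S_e$, and it is universal. The back-and-forth version of the embedding argument shows that $U$ is the only such structure, up to isomorphism. Odd always plays a copy of $U$. The union is homogeneous and realizes all types, so it is isomorphic to $U$.
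\end{proof}

We shall also need to assemble a structure from types that are realized in different places.

\begin{lemma}\label{LmCoherent}
Let $M=\{m_i\}_{i\in\omega}\in\sF$ and $n\in\omega$. For $k\ge n$ let $p_k=(N_k,\bar b_k)$ be good of length $k$. Assume that $\bar b_k$ satisfies the same atomic formulas as $(m_0,\dots,m_{k-1})$, and that $p_k\parallel(N_{k+1},\bar b_{k+1}\rest k)$. Then $(M,(m_0,\dots,m_{n-1}))\parallel p_n$.
\end{lemma}

\begin{proof}
We build a chain $K_n\le K_{n+1}\le\cdots$ in $\sF$ and elements $v_i$ such that $p_k\pre(K_k,(v_0,\dots,v_{k-1}))$, starting from $p_n$ itself. At step $k$, \ref{Ptrans} shows that $(K_k,(v_0,\dots,v_{k-1}))$ is compatible with $(N_{k+1},\bar b_{k+1}\rest k)$. So there are $K_{k+1}\ge K_k$ and an embedding of $N_{k+1}$ into $K_{k+1}$ sending $\bar b_{k+1}\rest k$ to $(v_0,\dots,v_{k-1})$. Let $v_k$ be the image of the last entry of $\bar b_{k+1}$. The map $m_i\mapsto v_i$ embeds $M$ into $K=\bigcup_kK_k$, so $(K,(v_0,\dots,v_{n-1}))$ is the required common extension.
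\end{proof}

\section{Thin classes}

In this section $\F$ has CMT. We use basic forcing and the absoluteness theorems of Mostowski and Shoenfield; see \cite{Jech}. A real $a$ \emph{codes} $\F$ if it computes the signature and a list of the atomic types of generating tuples of structures that represent all isomorphism types in $\F$. In any model of set theory containing $a$, the symbol $\F$ denotes the class described by this list.

Let $\mathrm{At}$ be the set of atomic formulas in the variables $x_0,x_1,\dots$. A \emph{diagram} is a set $\gamma\subseteq\mathrm{At}$ consisting of the formulas satisfied by some enumeration $(m_i)_{i\in\omega}$, repetitions allowed, of some $M\in\sF$. We write $\gamma|k$ for the pointed structure $(M,(m_0,\dots,m_{k-1}))$, which $\gamma$ determines up to isomorphism. Every pointed structure has this form. We call $\gamma$ \emph{settled} if $M$ is settled, that is, if every $\gamma|k$ is good.

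The set of diagrams is a Borel subset of $2^{\mathrm{At}}$, arithmetical in $a$: we only have to say that $\gamma$ describes an enumerated structure in which every finite set lies in a substructure generated by a tuple of one of the listed atomic types. The relations $\gamma|k\pre\delta|k$ and $\gamma|k\parallel\delta|k$ are $\Sigma^1_1(a)$. Hence being settled is $\Pi^1_2(a)$.

\begin{definition}
A \emph{perfect antichain} is a nonempty perfect set $K$ of diagrams such that, for some $n$, we have $\gamma|n\perp\delta|n$ for all distinct $\gamma,\delta\in K$. The class $\F$ is \emph{thin} if it has no perfect antichain.
\end{definition}

Thinness is a $\Pi^1_2(a)$ statement. So it is absolute between $V$, $L[a]$ and their generic extensions. If $\F$ is not thin, then $\cov(\F)=\cont$ by \ref{Pcount}.

\begin{lemma}\label{LmThinTree}
A thin class has no splitting tree.
\end{lemma}

\begin{proof}
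Given a splitting tree, we may assume that $p_s=(M_s,\bar a)$ with $M_s\le M_{s\cat i}$. Enumerate $M_s=\{m^s_j\}_{j\in\omega}$ and $\omega\times\omega=\{(k_i,j_i)\}_{i\in\omega}$. For $x\in2^\omega$, enumerate $\bigcup_kM_{x\rest k}$ by listing first $\bar a$ and then the elements $m^{x\rest k_i}_{j_i}$ for $i\in\omega$. The diagram depends continuously on $x$, and we obtain a perfect antichain.
\end{proof}

Let $\Q$ be a forcing notion, with stronger conditions being smaller, and let $\tau$ be a $\Q$-name for a diagram. A condition $r$ \emph{pins} $\tau|k$ if $(r,r)$ forces in $\Q\times\Q$ that $\tau_{\rm left}|k\parallel\tau_{\rm right}|k$. Here $\tau_{\rm left}$ and $\tau_{\rm right}$ are the evaluations of $\tau$ by the two coordinates of the generic filter. Such an $r$ decides ``$\varphi\in\tau$'' for every atomic $\varphi$ in the variables $x_0,\dots,x_{k-1}$, because compatible pointed structures agree on these formulas.

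Below, $H$ is a countable elementary submodel of a large $H_\theta$ containing $a$ and the forcing and names under discussion. If $g\subseteq\Q\cap H$ is a filter generic over $H$, put
$$\tau^g=\{\varphi\in\mathrm{At}:\text{some }r\in g\text{ forces }\varphi\in\tau\}.$$
This is the value of the collapse of $\tau$ in the corresponding generic extension of the transitive collapse of $H$. By Mostowski absoluteness, $\Sigma^1_1$ and $\Pi^1_1$ statements forced by conditions in $g$, with parameters from $H$, are true of these values. In particular, $\tau^g$ is a diagram.

\begin{lemma}\label{LmPin}
If $\F$ is thin, then for every name $\tau$ for a diagram and every $k$, the conditions pinning $\tau|k$ form a dense open set.
\end{lemma}

\begin{proof}
Openness is clear. Suppose that no condition below $r^*$ pins $\tau|k$. Then every $r\le r^*$ has extensions $r_0,r_1$ such that $(r_0,r_1)$ forces $\tau_{\rm left}|k\perp\tau_{\rm right}|k$. Take $H\ni r^*$ and list the dense open subsets of $\Q\times\Q$ in $H$ as $D_0,D_1,\dots$. Recursively choose $r_s\in\Q\cap H$ below $r^*$, for $s\in2^{<\omega}$, so that:
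\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item $r_{s\cat i}\le r_s$, and $(r_{s\cat0},r_{s\cat1})$ forces $\tau_{\rm left}|k\perp\tau_{\rm right}|k$;
\item $(r_s,r_t)\in D_0\cap\dots\cap D_m$ for distinct $s,t$ of length $m+1$.
\end{enumerate}
Let $g_x$ be the filter generated by $\{r_{x\rest m}\}_{m\in\omega}$. For $x\ne y$ the filter $g_x\times g_y$ is generic over $H$, so $\tau^{g_x}|k\perp\tau^{g_y}|k$. Each statement ``$\varphi\in\tau$'' is decided by all $r_s$ of sufficiently large length, so $x\mapsto\tau^{g_x}$ is continuous. Its range is a perfect antichain, a contradiction.
\end{proof}

The next proposition is the heart of the matter.

\begin{proposition}\label{PropCollapse}
If $\F$ is thin, then $\Col(\omega,\cont)$ forces that every antichain is countable.
\end{proposition}

\begin{proof}
Put $\kappa=\cont$ and suppose that some condition forces the opposite. In the extension $\kappa^+$ is the first uncountable cardinal and $\F$ is thin. So, by Lemmas~\ref{LmThinTree} and~\ref{LmSettled}, the members of an antichain can be replaced there by extensions whose structures are settled. Hence there are $n\in\omega$, a condition $r^*$ and names $\tau_\xi$, $\xi<\kappa^+$, such that $r^*$ forces that the $\tau_\xi$ are settled diagrams with $\tau_\xi|n\perp\tau_\eta|n$ for $\xi\ne\eta$.

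By Lemma~\ref{LmPin}, each $\tau_\xi|n$ is pinned by a condition below $r^*$. There are only $\kappa$ conditions. After thinning out the sequence and strengthening $r^*$, we may therefore assume that $r^*$ pins every $\tau_\xi|n$. From now on $\Q$ is the collapse restricted below $r^*$.

Let $I_\xi$ be the set of pointed structures $p$ of the ground model $V$, up to isomorphism, such that some condition forces $p\parallel\tau_\xi|n$. Then every condition forces this. Indeed, suppose $r$ forces it, let $G$ be any generic filter, and let $G'\ni r$ be generic over $V[G]$. In $V[G][G']$ the pointed structure $\tau_\xi^{G'}|n$ is good, by Shoenfield absoluteness, and it is compatible with both $p$ and $\tau_\xi^G|n$. By \ref{Ptrans} we get $p\parallel\tau_\xi^G|n$, and this holds in $V[G]$ by absoluteness.

\begin{claim}\label{ClReflect}
Let $\rho$ be a name for a settled diagram such that $\Q$ forces $\tau_\xi|n\pre\rho|n$. If $g\in V$ is generic over a countable model $H\ni\rho$ as above, then $\rho^g|n\in I_\xi$.
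\end{claim}

\begin{proof}
By Lemma~\ref{LmPin} and genericity over $H$, there are conditions $r_n\ge r_{n+1}\ge\cdots$ in $g$ such that $r_k$ pins $\rho|k$. Force over $V$ with the finite support product of the posets $\{r\in\Q:r\le r_k\}$, $k\ge n$. In the extension $W$ we get pairwise mutually generic filters $G_k\subseteq\Q$ with $r_k\in G_k$. Let $\delta_k=\rho^{G_k}$.

By Shoenfield absoluteness, each $\delta_k$ is settled in $W$. Since $r_k\in G_k\cap G_{k+1}$, we have $\delta_k|k\parallel\delta_{k+1}|k$. Since $r_k\in g\cap G_k$ decides all atomic formulas in $x_0,\dots,x_{k-1}$, the diagrams $\rho^g$ and $\delta_k$ agree on these formulas. Lemma~\ref{LmCoherent}, applied in $W$ with $p_k=\delta_k|k$, gives $\rho^g|n\parallel\delta_n|n$. As $\tau_\xi^{G_n}|n\pre\delta_n|n$, it follows that $\rho^g|n\parallel\tau_\xi^{G_n}|n$. This is true in $V[G_n]$ by absoluteness, so some condition forces it.
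\end{proof}

Taking $\rho=\tau_\xi$, we see that every $I_\xi$ is nonempty.

\begin{claim}\label{ClSplit}
If $\xi\ne\eta$ and $p\in I_\xi\cap I_\eta$, then $p$ has incompatible extensions $p_0\in I_\xi$ and $p_1\in I_\eta$.
\end{claim}

\begin{proof}
Every condition forces that $p$ is compatible with $\tau_\xi|n$ and with $\tau_\eta|n$. So there are names $\rho_0,\rho_1$ for settled diagrams such that $\rho_0|n$ is forced to extend $p$ and $\tau_\xi|n$, and $\rho_1|n$ is forced to extend $p$ and $\tau_\eta|n$. Then $\rho_0|n\perp\rho_1|n$ is forced. Take $H$ containing these names and a diagram of $p$, take $g$ generic over $H$, and put $p_i=\rho_i^g|n$. By Mostowski absoluteness, $p\pre p_i$ and $p_0\perp p_1$. Claim~\ref{ClReflect} gives $p_0\in I_\xi$ and $p_1\in I_\eta$.
\end{proof}

We finish by counting in $V$. Call $p$ \emph{large} if $p\in I_\xi$ for $\kappa^+$ many $\xi$. There are at most $\kappa$ pointed structures up to isomorphism. So the set $\Xi$ of those $\xi$ for which $I_\xi$ has a member that is not large has size at most $\kappa$. Since each $I_\xi$ is nonempty, large pointed structures exist. If $p$ is large, choose distinct $\xi,\eta\notin\Xi$ with $p\in I_\xi\cap I_\eta$. By Claim~\ref{ClSplit}, $p$ has two incompatible large extensions. Repeating this step produces a splitting tree, contradicting Lemma~\ref{LmThinTree}.
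\end{proof}

\begin{theorem}\label{ThmDich}
Let $\F$ be a class with CMT, coded by a real $a$. If $\F$ is thin, then $\cov(\F)\le|\omega_1^{L[a]}|$. Otherwise $\cov(\F)=\cont$.
\end{theorem}

\begin{proof}
Only the thin case remains. Let $\lambda=\omega_1^{L[a]}$, which is the continuum of $L[a]$, and let $G\subseteq\Col(\omega,\lambda)$ be generic over $V$. The class $\F$ is thin in $L[a]$. By Proposition~\ref{PropCollapse}, applied in $L[a]$, all antichains of $L[a][G]$ are countable there. By Lemma~\ref{LmSettled} and Theorem~\ref{ThmFormula}, $L[a][G]$ contains a countable universal family $\U$.

The statement that every diagram describes a structure embeddable into a member of $\U$ is $\Pi^1_2$ in a real of $L[a][G]$. Hence $\U$ is universal in $V[G]$. An antichain from $V$ remains an antichain in $V[G]$, so it is countable there by \ref{Pcount}. The collapse preserves $|\lambda|^+$, so in $V$ every antichain has size at most $|\lambda|$. Since $|\lambda|\in\{\aleph_0,\aleph_1\}$, Theorem~\ref{ThmFormula} gives $\cov(\F)\le|\lambda|$.
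\end{proof}

\section{Coanalytic sets vs.\ universality numbers}

We now show that Theorem~\ref{ThmDich} cannot be improved.

\begin{theorem}\label{ThmCoan}
For every coanalytic set $C\subseteq2^\omega$ there is a hereditary class $\F_C$ of finite structures, with JEP, CAP and CMT, such that
$$\cov(\F_C)=|C|+1.$$
The signature can be chosen to consist of countably many unary and binary relations, or of a single binary operation.
\end{theorem}

\begin{proof}
Write $2^\omega\setminus C$ as the projection of the set of branches of a nonempty tree on $2\times\omega$, and label its node $(s,t)$ by $s$. For each nonempty $s\in2^{<\omega}$, attach to the root a new finite chain with labels $s\rest1,s\rest2,\dots,s$. We get a countable tree $T$ and a monotone, level preserving map $\ell$ from $T$ \emph{onto} $2^{<\omega}$. A point $x\in2^\omega$ is the image of an infinite branch of $T$ if and only if $x\notin C$.

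Regard $T$ as a structure with the relations
$$P_s=\ell^{-1}(s)\quad(s\in2^{<\omega}),\qquad R_{u,v}=\{(u,v)\}\quad(u,v\in T\text{ incomparable}).$$
Let $\F_C$ be the class of finite structures embeddable into $T$. It is hereditary and has JEP and CMT. For $x\in2^\omega$, let $M_x$ be the structure on $\{x\rest n:n\in\omega\}$ in which each $s$ satisfies $P_s$ and nothing else holds. Since $\ell$ is onto, $M_x\in\sigma\F_C$. Furthermore, $M_x$ embeds into $T$ if and only if $x\notin C$.

Suppose that $B\in\F_C$ satisfies $R_{u,v}(b,c)$ for some $u,v,b,c$. We claim that $B$ has just one embedding $f$ into $T$. Clearly $f(b)=u$ and $f(c)=v$. Let $d\in B$. If $R_{w,u}(d,b)$ or $R_{w,v}(d,c)$ holds for some $w$, then $f(d)=w$. Otherwise $f(d)$ is comparable with both $u$ and $v$, so it lies below both. It is then the predecessor of $u$ on level $|s|$, where $P_s(d)$ holds. This proves the claim. Every member of $\F_C$ extends to such a $B$, and any two extensions of $B$ can be amalgamated over $B$ inside $T$. So $\F_C$ has the CAP.

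Now let $M\in\sigma\F_C$. If some $R_{u,v}(b,c)$ holds in $M$, then the unique embeddings of the finite substructures containing $b,c$ cohere, and $M$ embeds into $T$. If no binary relation holds in $M$, then distinct elements of $M$ have distinct comparable labels, and $M$ embeds into some $M_x$. Hence $\{T\}\cup\{M_x:x\in C\}$ is a universal family.

Finally, suppose that $x\in C$ and $M_x$ embeds into $N\in\sigma\F_C$. Then $N$ does not embed into $T$, so it embeds into some $M_y$. Necessarily $y=x$ and $N\cong M_x$. Thus every universal family contains copies of all $M_x$ with $x\in C$. It needs one more structure to accommodate $T$. This shows that $\cov(\F_C)=|C|+1$.

For the version with one operation, fix an injection $\#$ of the disjoint union of $2^{<\omega}$ and $T\times T$ into $\omega\setminus\{0\}$. On the disjoint union $T^*$ of $T$ and $\omega$, define, for $m\in\omega$, $z\in T^*$ and distinct $u,v\in T$,
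\begin{gather*}
m\cdot z=\max(m-1,0),\qquad u\cdot m=u,\qquad u\cdot u=\#\ell(u),\\
u\cdot v=\begin{cases}\#(u,v)&\text{if $u,v$ are incomparable,}\\0&\text{otherwise.}\end{cases}
\end{gather*}
Finite sets generate finite subalgebras. Let $\F^*$ be the class of finite algebras embeddable into $T^*$. The element $0$ is the only idempotent, the nodes are the elements $z\ne0$ with $z\cdot0=z$, and a number $m$ is identified by how many squarings take it to $0$. So the embeddings between subalgebras fix the numbers, and on the nodes they are exactly the embeddings for the relations $P_s$ and $R_{u,v}$.

Consequently a member of $\sigma\F^*$ consists of an initial segment of $\omega$ together with a set of nodes, which is empty or forms a member of $\sigma\F_C$. It can always be extended by adding the remaining numbers. Every member of $\sigma\F_C$ arises in this way, and the algebras containing all numbers embed into each other exactly when their sets of nodes do. Thus $\cov(\F^*)=\cov(\F_C)$. The properties JEP, CAP and CMT hold for the same reasons as before.
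\end{proof}

\begin{corollary}\label{CorSharp}
For every real $a$ there is a thin hereditary class of finite structures with JEP and CAP, coded by $a$, whose universality number is $|\omega_1^{L[a]}|$.
\end{corollary}

\begin{proof}
There is a $\Pi^1_1(a)$ set $C\subseteq2^\omega$ of size $|\omega_1^{L[a]}|$ with no uncountable analytic subset. We recall the classical construction (see \cite[\S13]{Kan}). The $<_{L[a]}$-least codes of the infinite ordinals below $\omega_1^{L[a]}$ form a $\Sigma^1_2(a)$ set, which has no uncountable analytic subset by the boundedness lemma. By Kond\^o's uniformization theorem it is the one-to-one projection of a $\Pi^1_1(a)$ set $C$.

The tree $T$ can be chosen recursive in $a$. Then $a$ codes the relational class $\F_C$, and $\cov(\F_C)=|\omega_1^{L[a]}|$. Suppose that $K$ is a perfect antichain. By \ref{Pcount}, only countably many of its members describe structures embeddable into $T$. Each of the others describes an infinite substructure of $M_x$ for a unique $x\in C$. This $x$ is a Borel function of the diagram, and the function is countable-to-one by \ref{Pcount}. Its range is an uncountable analytic subset of $C$, a contradiction.
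\end{proof}

\section{Final remarks}

The following statement collects our results and strengthens \cite[Corollary~7.1]{KK}.

\begin{corollary}
Let $\F$ be a class of finitely generated structures with CMT, coded by a real $a$.
\begin{enumerate}[label={\rm(\arabic*)},itemsep=0pt]
\item If $\F$ has the WAP, then every game $\BM(\F,\A)$ is determined, and either $\cov(\F)\le|\omega_1^{L[a]}|$ or $\cov(\F)=\cont$.
\item If $\F$ fails the WAP, then the least size of a family $\U\subseteq\sF$ for which Eve has no winning strategy in $\BM(\F,\emb\U)$ is $\nonM$. For some family of this size the game is undetermined.
\end{enumerate}
\end{corollary}

We can also describe all universality numbers.

\begin{corollary}
A cardinal is the universality number of a class with CMT if and only if it is the cardinality of a nonempty coanalytic subset of $2^\omega$. Every such cardinal is attained by a hereditary class of finite algebras with one binary operation, having JEP and CAP.
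\end{corollary}

\begin{proof}
By Theorem~\ref{ThmDich}, a universality number is countable, or $\cont$, or of the form $|\omega_1^{L[a]}|$. Each of these is the cardinality of a coanalytic set, the last by the proof of Corollary~\ref{CorSharp}. Conversely, remove one point from a nonempty coanalytic set and apply Theorem~\ref{ThmCoan}.
\end{proof}

\begin{corollary}\label{CorQuestion}
The following are equivalent.
\begin{enumerate}[label={\rm(\alph*)},itemsep=0pt]
\item Some class $\F$ with CMT satisfies $\aleph_0<\cov(\F)<\cont$.
\item Some hereditary class $\F$ of finite structures with JEP, CAP and CMT satisfies $\cov(\F)=\aleph_1<\cont$.
\item The Continuum Hypothesis fails and $\omega_1^{L[a]}=\omega_1$ for some real $a$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{ThmDich} shows that (a) implies (c), and Corollary~\ref{CorSharp} shows that (c) implies (b). Clearly (b) implies (a).
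\end{proof}

Condition (c) holds, with $a=0$, after adding $\aleph_2$ Cohen reals to $L$. So \cite[Question~7.3]{KK} has a positive answer, witnessed by a computable class. On the other hand, if there is a measurable cardinal, then every $\omega_1^{L[a]}$ is countable, and every class with CMT has universality number at most $\aleph_0$ or exactly $\cont$.

Our examples were designed for the purpose, and we do not know whether the phenomenon occurs in familiar varieties.

\begin{question}
Is it consistent that some hereditary class $\F$ of finitely generated groups with JEP and CMT satisfies $\cov(\F)=\aleph_1<\cont$?
\end{question}

\end{document}
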